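\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{exa}[prop]{Example}
\newtheorem{defi}[prop]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\sqrt{-1}}

\begin{document}

\title[Transcendence of canonical metrics]{Transcendence of Calabi-Yau metrics and of irregular Sasaki-Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which canonical K\"ahler and Sasaki metrics can be written with algebraic functions. We prove that a Ricci-flat K\"ahler metric on a projective manifold, orbifold or klt variety has algebraic coefficients if and only if it is flat. Nothing is assumed about the potential, the K\"ahler class or the holonomy. We also prove that a shrinking Sasaki-Ricci soliton with algebraic CR structure is Einstein and quasi-regular. As an application, no irregular Sasaki-Einstein manifold is a Sasaki submanifold of a weighted sphere.
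\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Existence theorems for canonical metrics seldom come with formulas. Extending the toric theorem of Futaki, Ono and Wang \cite{FOW}, Li and Zhu \cite{LZ} used the barycentre of a polytope to decide which $G$-Sasaki manifolds carry Sasaki-Einstein metrics or Sasaki-Ricci solitons. By moving the Reeb field they also obtained irregular solitons. The simplest of their examples, the unit sphere in the space of $2\times2$ matrices, is given by a polynomial, but for the irregular ones the method gives no expression. This paper studies when a canonical metric can be given by algebraic functions at all.

The question is oldest for the Ricci-flat metrics of Yau \cite{Yau}. They can be approximated numerically \cite{Do}, and on certain K3 surfaces they have been expanded in infinite series \cite{KTZ, FXY}. No finite formula has been found apart from quotients of flat tori; see \cite{BHJ} for a recent survey.

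Let $z_1,\dots,z_n$ be rational functions on a projective variety $X$ which are coordinates at some point. We call a K\"ahler metric $\omega=\ii\sum g_{j\bar k}\,dz_j\wedge d\bar z_k$ \emph{algebraic} if, on some open set, each $g_{j\bar k}$ satisfies an equation $Q(z,\bar z,g_{j\bar k})=0$ with $Q$ a nonzero polynomial. Our first main result is the following.

\begin{theo}\label{main}
Suppose that either
\begin{itemize}
\item[(1)] $X$ is a connected projective manifold or orbifold, and $\omega$ is a Ricci-flat K\"ahler metric on it; or
\item[(2)] $X$ is a projective klt variety with $K_X\equiv0$, and $\omega$ is a singular Ricci-flat metric in the sense of \cite{EGZ}.
\end{itemize}
Then $\omega$ is algebraic if and only if $X$ is a finite quotient of an abelian variety and $\omega$ is induced by a flat metric.
\end{theo}

A compact Sasaki manifold with vanishing transverse Ricci form is quasi-regular, and its leaf space is a projective orbifold \cite{BG}. So we obtain

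\begin{cor}\label{null}
No Ricci-flat K\"ahler metric on a simply connected projective manifold of positive dimension is algebraic. A transversely Ricci-flat compact Sasaki manifold whose transverse metric is algebraic is transversely flat.
\end{cor}

The closest earlier result is Hulin's theorem that a compact K\"ahler-Einstein submanifold of $\C\mathbb P^N$ has positive Einstein constant \cite{Hu}; see \cite{AL} for an extension. Her proof uses that the Bochner coordinates, which are first derivatives of the potential, are rational functions. If only the $g_{j\bar k}$ are algebraic, these coordinates are abelian integrals, and flat metrics show that this really occurs. Moreover, a Kummer K3 surface has an algebraic Ricci-flat metric on a Zariski open set. Thus no birational invariant of $X$ can explain Theorem \ref{main}.

Our proof shows that the Chern classes vanish. Like Hulin, we start by complexifying the metric, following Calabi \cite{Ca}. An algebraic metric then produces a family of ramified covers of the conjugate variety $\bar X$, parametrized by $X$. By Deligne's theory \cite{De}, the holomorphic volume form becomes a product of holomorphic $1$-forms on each cover. We show that the factorizations of least norm are flat for the Gauss-Manin connection. This step is modelled on the minimal vectors of Kempf and Ness \cite{KN} and on Fujita's unitary summand of a Hodge bundle \cite{Fu}. Finally, the smoothness of $\omega$ turns these factorizations into a compact family of frames of $TX$, and averaging over the family makes the Chern forms exact.

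We next turn to positive curvature. A compact Sasaki manifold $M$ is a real hypersurface in its cone $C(M)$, which is an affine variety minus its vertex. We say that $M$ is \emph{CR-algebraic} if an open subset of $M$ lies in a real algebraic hypersurface of $C(M)$. This is weaker than algebraicity of the radius function, and by itself it does not force quasi-regularity (Example \ref{exa3}).

\begin{theo}\label{sasaki}
Let $M$ be a compact shrinking Sasaki-Ricci soliton of dimension at least $3$. If $M$ is CR-algebraic, then it is Sasaki-Einstein and quasi-regular.
\end{theo}

\begin{cor}\label{sphere}
An irregular Sasaki-Einstein manifold admits no CR map to a weighted sphere which intertwines the Reeb fields. The same holds for a compact shrinking Sasaki-Ricci soliton which is not Einstein.
\end{cor}

For comparison, every compact Sasaki structure can be approximated by structures induced from weighted spheres \cite{LP}, while most are not themselves induced \cite{HHL}. Corollary \ref{sphere} concerns the canonical ones. The step from solitons to Einstein metrics is a known argument with Nash functions \cite{LM}. For the rationality of the Reeb field we use Webster's lift of a hypersurface to the projectivized cotangent bundle \cite{We}, and we study a divisor at infinity. A divisor of the same kind appears in Lee's work on projectively induced threefolds \cite{Lee}.

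Our methods do not settle the case of negative curvature, which we leave as a conjecture.

\begin{conj}
The K\"ahler-Einstein metric of a projective manifold with ample canonical bundle is never algebraic.
\end{conj}

Section 1 collects the known results that we use. Section 2 constructs the family of covers, and Section 3 factors the volume form on them. In Section 4 we prove the vanishing of Chern classes, and in Section 5 we deduce Theorem \ref{main}. Theorem \ref{sasaki} is proved in Section 6. Section 7 contains examples.

\section{Calabi-Yau varieties and Sasaki cones}

For an algebraic variety $V$, let $\bar V$ be the conjugate variety. A real analytic function on an open subset of $V_{\rm reg}$ extends holomorphically to a neighbourhood of the diagonal $\{(x,\bar x)\}\subset V\times\bar V$. It is algebraic in the above sense exactly when this extension is algebraic over $\C(V\times\bar V)$. Hence algebraicity of a metric does not depend on the choice of the $z_j$, and it is preserved by finite covers.

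\subsection{Calabi-Yau varieties}
An \emph{orbifold map} from a manifold to an orbifold is a holomorphic map which lifts locally to the charts. The images of our maps will meet the locus of trivial isotropy, so the pull-back of the orbifold tangent bundle is a well-defined vector bundle. We use the following facts.

\begin{itemize}
\item[(A)] If $(X,\Delta)$ is a projective klt pair with $K_X+\Delta\equiv0$, then $K_X+\Delta$ is torsion \cite[V.4.9]{Na}.
\item[(B)] A klt variety has only quotient singularities outside a closed subset of codimension at least $3$ \cite{GKKP}. On the remaining open set, a singular Ricci-flat metric is a smooth orbifold metric \cite{LT, GP}.
\item[(C)] A quasi-projective orbifold is the image of a finite orbifold map from a smooth quasi-projective variety \cite{KV}.
\item[(D)] A Ricci-flat K\"ahler metric is real analytic in holomorphic charts. For $n\ge2$ it satisfies $c_2(\omega)\wedge\omega^{n-2}=a_n|{\rm Rm}|^2\omega^n$ with $a_n>0$ \cite{Be}.
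\item[(E)] Let $X$ be projective and klt with $K_X\equiv 0$. If the orbifold Chern class satisfies $\hat c_2(X)\cdot H^{n-2}=0$ for an ample $H$, then $X$ is the quotient of an abelian variety by a finite group acting freely in codimension one \cite{LuT}.
\end{itemize}

Theorem \ref{main} is clear for $n=1$. By (A), in both cases of the theorem we may pass to the index one cover. In Sections 2--4 we therefore assume:

\begin{itemize}
\item[(H)] $X$ is a normal projective variety of dimension $n\ge2$, and $\sigma$ is a nowhere vanishing, square integrable holomorphic $n$-form on $X_{\rm reg}$. The Zariski open set $X^{\rm orb}\supset X_{\rm reg}$ has quotient singularities. On it, $\omega$ is an algebraic orbifold K\"ahler metric with $\omega^n=\ii^{\,n^2}\sigma\wedge\bar\sigma$.
\end{itemize}
In case (1) we have $X^{\rm orb}=X$, and in case (2) we take the open set in (B). Each chart $\phi:V\to V/G\subset X^{\rm orb}$ has $G$ acting freely outside a subset of codimension at least $2$, and $\phi^*\sigma$ has no zeros on $V$.

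\subsection{Sasaki cones}
Let $M$ be a compact connected Sasaki manifold of dimension $2n+1\ge3$, with Reeb field $\xi$ and contact form $\eta$. Let $\rho$ be the radius on $C(M)$, and put
$$E=\tfrac12\Big(\rho\frac{\partial}{\partial\rho}-\ii\,\xi\Big).$$
This holomorphic vector field satisfies $E\rho^2=\rho^2$. A holomorphic function $h$ is \emph{homogeneous of weight} $\mu_h$ if $Eh=\mu_hh$.

The space $C=C(M)\cup\{o\}$ is a normal affine variety, and its coordinate ring is spanned by the homogeneous functions \cite{vC}. The weight spaces are finite dimensional, and nonconstant homogeneous functions have positive weight. More generally, homogeneous holomorphic tensors on $C(M)$ are algebraic. The manifold $M$ is quasi-regular if and only if all weights are commensurable.

We call $M$ a \emph{shrinking Sasaki-Ricci soliton} if
$${\rm Ric}^T-2(n+1)\omega^T=\ii\,\partial\bar\partial\theta,\qquad \theta=\eta(Y),$$
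for an infinitesimal automorphism $Y$ of the Sasaki structure \cite{FOW}. It is Sasaki-Einstein exactly when $\theta$ is constant. Since $c_1^B(M)>0$, the group $\pi_1(M)$ is finite \cite{BG}.

The left side above is the Ricci form of the cone. So if $M$ is simply connected, there is a nowhere vanishing holomorphic $(n+1)$-form $\sigma$ on $C(M)$ with
\begin{equation}\label{cone}
(\partial\bar\partial\rho^2)^{n+1}=c\,e^{-\theta}\sigma\wedge\bar\sigma
\end{equation}
for a constant $c\neq0$. This equation determines $\sigma$ up to a constant. Hence $\sigma$ is homogeneous, and therefore algebraic.

\section{The complexified metric}

Assume (H). Let $w_k=\bar z_k$, regarded as rational functions on $\bar X$, and write $\sigma=a\,dz_1\wedge\dots\wedge dz_n$. By (D), we can cover $X^{\rm orb}$ by connected charts $\phi:V\to X^{\rm orb}$ so small that $\phi^*\omega$ extends holomorphically to $V\times\bar V$. The coefficients $g_{j\bar k}$ then extend to meromorphic functions $g_{jk}$ on each $V\times\bar V$.

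\begin{lem}\label{W}
There are a smooth projective variety $W$ and a generically finite surjective morphism $(p,q):W\to X\times\bar X$ with the following properties.
\begin{itemize}
\item[(1)] The $g_{jk}$ are rational functions on $W$. For a constant $c\neq0$,
\begin{equation}\label{pol}
\frac{\partial g_{jk}}{\partial w_l}=\frac{\partial g_{jl}}{\partial w_k},\qquad \det(g_{jk})=c\,a(z)\,\bar a(w).
\end{equation}
\item[(2)] For each chart there is a meromorphic map $s_V:V\times\bar V\dashrightarrow W$ which lifts $\phi\times\bar\phi$. For $x\in X_{\rm reg}$, these maps define a germ at $(x,\bar x)$ which does not depend on the chart.
\end{itemize}
\end{lem}

\begin{proof}
Consider a polynomial relation among the $g_{jk}$ with coefficients in $\C(X\times\bar X)$. It holds on $V\times\bar V$ if and only if it holds on the diagonal. There, after clearing denominators, it is an identity of real analytic functions on a connected Zariski open subset of $X_{\rm reg}$. So it holds in one chart if and only if it holds in all of them.

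Hence in every chart the $g_{jk}$ generate the same finite extension $\mathbb K$ of $\C(X\times\bar X)$. Let $W$ be a smooth projective model of $\mathbb K$ which maps to $X\times\bar X$. The embedding of $\mathbb K$ in the field of meromorphic functions on $V\times\bar V$ defines $s_V$. Its germ at $(x,\bar x)$ is determined by the germ of $\omega$ at $x$, which proves (2). The identities (\ref{pol}) are the complexifications of $d\omega=0$ and of the equation in (H).
\end{proof}

Choose a proper Zariski closed subset $Z\subset X\times\bar X$, containing the singular locus, outside which $(p,q)$ is finite and \'etale. A meromorphic section of an unramified covering is holomorphic, so $s_V$ is holomorphic outside the preimage of $Z$.

Choose a nonempty Zariski open set $X^\circ\subset X_{\rm reg}$ such that $p$ is smooth over $X^\circ$ and $\{x\}\times\bar X\not\subset Z$ for all $x\in X^\circ$. Write $F_x=p^{-1}(x)$. We do not need $F_x$ to be connected.

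Since $\bar\sigma$ is square integrable, it extends holomorphically to a resolution of $\bar X$. Thus $q^*\bar\sigma$ is a closed holomorphic $n$-form on $W$. Its restrictions $\tau_x$ to the fibres define a flat section $\tau$ of $R^np_*\C$ over $X^\circ$, of type $(n,0)$.

\section{Factorizations of the volume form}

\subsection{Existence}
The first step takes place on a single fibre.

\begin{lem}\label{factor}
Let $F$ be a projective manifold and $\tau$ a holomorphic $n$-form on $F$. Suppose that $\tau=\beta_1\wedge\dots\wedge\beta_n$, where the $\beta_j$ are closed rational $1$-forms. Then $\tau=u_1\wedge\dots\wedge u_n$ for some holomorphic $1$-forms $u_j$.
\end{lem}

\begin{proof}
Holomorphic forms are birational invariants. So we may assume that the poles of the $\beta_j$ lie in a simple normal crossing divisor $D$. The hypercohomology ring of $\Omega^\bullet_F(\log D)$ is $H^*(F\setminus D,\C)$ \cite[3.1]{De}. The projection $\Omega_F^\bullet(\log D)\to\mathcal O_F$ is a morphism of sheaves of differential graded algebras. It therefore induces a ring homomorphism
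$$\pi:H^*(F\setminus D,\C)\longrightarrow H^*(F,\mathcal O_F)=H^{0,*}(F).$$
On classes restricted from $F$, the map $\pi$ is the Hodge projection.

Put $\pi'(b)=\overline{\pi(\bar b)}$. Then $\pi'$ is a ring homomorphism to $H^{*,0}(F)$, and $\pi'[\tau]=[\tau]$. Let $u_j$ be the holomorphic form representing $\pi'[\beta_j]$. The holomorphic forms $u_1\wedge\dots\wedge u_n$ and $\tau$ have the same class, so they are equal.
\end{proof}

For $x\in X^\circ$ define
$$\mathcal S_x=\{u=(u_1,\dots,u_n)\in H^{1,0}(F_x)^n \mid u_1\wedge\dots\wedge u_n=\tau_x\}.$$
For general $x$, the forms $\beta_j=\sum_kg_{jk}\,dw_k$ restrict to rational forms on $F_x$. By (\ref{pol}) they are closed, and their product is $c\,a(x)\tau_x$ with $c\,a(x)\ne0$. Applying Lemma \ref{factor} to each component of $F_x$, we see that $\mathcal S_x\neq\emptyset$ for general $x$.

\subsection{Factorizations of least norm}
Let $\kappa_0$ be the Fubini-Study form of a projective embedding of $\bar X$, and let $\kappa\ge q^*\kappa_0$ be a K\"ahler form on $W$. The Hermitian form
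$$Q(u,v)=\ii\int_{F_x}u\wedge\bar v\wedge\kappa^{n-1}$$
on $H^1(F_x,\C)$ is flat. It is positive on $H^{1,0}$ and negative on $H^{0,1}$, and these two spaces are orthogonal. Let $\mathcal M_x\subset\mathcal S_x$ be the set where $\sum_jQ(u_j,u_j)$ attains its minimum. Since $\mathcal S_x$ is closed, $\mathcal M_x$ is compact, and it is nonempty whenever $\mathcal S_x$ is.

\begin{prop}\label{flat}
Every $\mathcal M_x$, $x\in X^\circ$, is nonempty. Parallel transport for the Gauss-Manin connection along a path from $x$ to $x'$ maps $\mathcal M_x$ onto $\mathcal M_{x'}$.
\end{prop}

\begin{proof}
By Griffiths transversality, the Gauss-Manin connection on $R^*p_*\C$ splits as
$$\nabla=D+\vartheta+\bar\vartheta.$$
Here $D$ is a connection preserving Hodge types, $\vartheta$ is a $(1,0)$-form with values in endomorphisms of bidegree $(-1,1)$, and $\bar\vartheta$ is its conjugate. The cup product is flat and bigraded. Comparing types, we find that each of $D,\vartheta,\bar\vartheta$ satisfies the Leibniz rule. In the same way, each of them annihilates $\tau$, and $D$ preserves $Q$.

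It follows that $D$-parallel transport maps $\mathcal S_x$ onto $\mathcal S_{x'}$ and $\mathcal M_x$ onto $\mathcal M_{x'}$. In particular all $\mathcal M_x$ are nonempty. Also $\bar\vartheta$ vanishes on $H^{1,0}$. So it remains to prove that $\vartheta u_j=0$ for all $u\in\mathcal M_x$, because then a $D$-parallel section of $\mathcal M$ along a path is $\nabla$-parallel.

Fix $\zeta\in T^{1,0}_xX$ and put $R=[\bar\vartheta_{\bar\zeta},\vartheta_\zeta]$. This is a derivation of the ring $H^*(F_x,\C)$ which preserves types and annihilates $\tau_x$. Hence $e^{-tR}$ preserves $\mathcal S_x$ for all real $t$.

Differentiate the relation $Q(u,v)=0$ for local sections $u$ of $H^{1,0}$ and $v$ of $H^{0,1}$. This gives
$$Q(\vartheta_\zeta u,v)+Q(u,\bar\vartheta_{\bar\zeta}v)=0.$$
Taking $v=\vartheta_\zeta u$, we get $Q(u,Ru)=-Q(\vartheta_\zeta u,\vartheta_\zeta u)$. Therefore, for $u\in\mathcal M_x$,
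$$0=\frac{d}{dt}\Big|_{t=0}\sum_jQ(e^{-tR}u_j,e^{-tR}u_j)=2\sum_jQ(\vartheta_\zeta u_j,\vartheta_\zeta u_j).$$
As $Q$ is negative definite on $H^{0,1}$, every $\vartheta_\zeta u_j$ vanishes.
\end{proof}

Let $\mathcal U_x$ be the span of all entries of all elements of $\mathcal M_x$. By Proposition \ref{flat}, $\mathcal U$ is a local subsystem of $R^1p_*\C$ consisting of classes of type $(1,0)$. The form $Q$ makes it unitary.

\section{Vanishing of Chern classes}

\begin{prop}\label{chern}
Assume (H). Let $T$ be a connected projective manifold and $\nu:T\to X^{\rm orb}$ an orbifold map whose image meets $X^\circ$. Then $c_k(\nu^*TX)=0$ in $H^{2k}(T,\mathbb R)$ for all $k\geq1$.
\end{prop}

Put $T^\circ=\nu^{-1}(X^\circ)$. The proof has three steps.

\subsection{Extension of the local system}
A generically finite surjective morphism of projective manifolds is injective on real cohomology. So we are free to replace $T$ by such a cover.

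The monodromy group of $\nu^*\mathcal U$ on $T^\circ$ is a finitely generated linear group. By Selberg's lemma it has a torsion free subgroup of finite index. Replace $T$ by a smooth compactification, mapping to $T$, of the corresponding \'etale cover of $T^\circ$. The monodromy group is now torsion free.

The local monodromy around a divisor in $T\setminus T^\circ$ is quasi-unipotent, by the monodromy theorem \cite{Sc}. It is also unitary. Hence it has finite order, and so it is trivial. Thus $\nu^*\mathcal U$ extends to a unitary local system $\mathcal U_T$ on all of $T$.

\subsection{Evaluation on the diagonal}
Let $\mathcal E=\nu^*\overline{T^*X}$. The metric identifies $\mathcal E$ with $\nu^*TX$ as a smooth complex vector bundle. This step is where we use that $\omega$ is smooth at every point.

\begin{lem}\label{ev}
There is a smooth bundle map ${\rm ev}:\mathcal U_T\to\mathcal E$ with the following property. If $(u_1,\dots,u_n)$ are local flat sections which lie in $\mathcal M$ over $T^\circ$, then ${\rm ev}(u_1),\dots,{\rm ev}(u_n)$ is a frame of $\mathcal E$ at every point, including the points of $T\setminus T^\circ$.
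\end{lem}

\begin{proof}
Let $B\subset T$ be a ball on which $\nu$ lifts to $\tilde\nu:B\to V$, for a chart $\phi:V\to V/G$. Let $u$ be a flat section of $\mathcal U_T$ on $B$. Over $B\cap T^\circ$ it is a holomorphic section of the Hodge bundle, that is, a holomorphic family of $1$-forms $u(b)$ on $F_{\nu(b)}$. Define a family of $1$-forms on $\bar V$ by
$$e(b,\cdot)=s_V(\tilde\nu(b),\cdot)^*u(b).$$
It is holomorphic outside the proper analytic subset
$$\{(b,y)\mid b\notin T^\circ\ \text{ or }\ (\nu(b),\bar\phi(y))\in Z\}\subset B\times\bar V.$$
For $b\in T^\circ$, this subset does not contain $\{b\}\times\bar V$.

The map $s_V(\tilde\nu(b),\cdot)$ lifts $\bar\phi$, so it is at most $|G|$-to-one. Since $\kappa\ge q^*\kappa_0$, we obtain
\begin{equation}\label{L2}
\ii\int_{\bar V}e(b,\cdot)\wedge\overline{e(b,\cdot)}\wedge(\bar\phi^*\kappa_0)^{n-1}\le|G|\,Q(u(b),u(b)).
\end{equation}
The right side does not depend on $b$.

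Let $A\subset\bar V$ be the set where $G$ does not act freely. It has codimension at least $2$, and $\bar\phi^*\kappa_0$ is K\"ahler outside it. By (\ref{L2}), the forms $e(b,\cdot)$ extend holomorphically to $\bar V\setminus A$ and are bounded on its compact subsets, uniformly in $b$. By Hartogs' theorem they extend to $\bar V$. The maximum principle, applied on small discs whose boundaries avoid $A$, gives uniform bounds on compact subsets of $\bar V$. By Riemann's extension theorem, $e$ is holomorphic on $B\times\bar V$.

Now put ${\rm ev}(u)(b)=e\big(b,\overline{\tilde\nu(b)}\big)$. This is a smooth section of $\mathcal E$ over $B$. By Lemma \ref{W}(2) it is independent of the chart and of the lift over $T^\circ$, and hence everywhere.

If $(u_1,\dots,u_n)$ lies in $\mathcal M$, then $e_1\wedge\dots\wedge e_n=\bar\phi^*\bar\sigma$ on a dense subset of $B\times\bar V$, and so on all of it. This form has no zeros, which proves the last assertion.
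\end{proof}

\subsection{Averaging}

\begin{proof}[Proof of Proposition \ref{chern}]
Fix $b_0\in T^\circ$ and $u^0\in\mathcal M_{\nu(b_0)}$. Let $K$ be the closure of the monodromy group of $\mathcal U_T$ in the unitary group of its fibre at $b_0$. By Proposition \ref{flat}, the compact set $\mathcal M_{\nu(b_0)}$ is invariant under $K$.

For $g\in K$, extend $gu^0$ to flat sections on the universal cover $\hat T$ of $T$. By Lemma \ref{ev}, their images under ${\rm ev}$ form a global frame of the pull-back of $\mathcal E$ to $\hat T$. Let $\nabla^g$ be the flat connection for which this frame is parallel. It depends smoothly on $g$. Deck transformations permute the $\nabla^g$ through left translations of $K$.

Let $\nabla^0$ be any connection on $\mathcal E$. Let ${\rm cs}_g$ be the Chern-Simons transgression form of $c_k$ along the segment from $\nabla^g$ to $\nabla^0$. Then $d\,{\rm cs}_g=c_k(\nabla^0)$ on $\hat T$. For the Haar probability measure of $K$, the form $\int_K{\rm cs}_g\,dg$ is invariant under deck transformations. It therefore descends to a primitive of $c_k(\nabla^0)$ on $T$.
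\end{proof}

\section{Proof of Theorem \ref{main}}

Suppose that $\omega$ is algebraic, and pass to the index one cover, so that (H) holds.

In case (1), by (C) there is a finite surjective orbifold map $\nu:T\to X$ from a connected projective manifold. By Proposition \ref{chern} and (D),
$$a_n\deg\nu\int_X|{\rm Rm}|^2\omega^n=\int_T\nu^*c_2(\omega)\wedge\nu^*\omega^{n-2}=0.$$
So $\omega$ is flat. By Bieberbach's theorem, the original orbifold is a finite quotient of a flat complex torus. This torus is projective, being finite over $X$.

In case (2), let $S$ be the intersection of $n-2$ general members of a very ample linear system $|H|$. Then $S\subset X^{\rm orb}$ by (B), and $S$ meets $X^\circ$. Take the cover of $X^{\rm orb}$ given by (C), and resolve a component of the preimage of $S$. This gives a smooth projective surface $T$ and an orbifold map $\nu:T\to X^{\rm orb}$ with image $S$. By Proposition \ref{chern},
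$$\deg(T/S)\;\hat c_2(X)\cdot H^{n-2}=\int_Tc_2(\nu^*TX)=0.$$
Choosing $H$ as a pull-back, we get the same vanishing on the original variety, because the index one cover is \'etale in codimension one. By (E), that variety is a quotient of an abelian variety $A$ by a group acting freely in codimension one. The pull-back of $\omega$ to $A$ is the unique Ricci-flat metric in its class \cite{EGZ}, so it is flat.

Conversely, a flat metric on an abelian variety has the form $\ii\sum\alpha_j\wedge\bar\alpha_j$ with regular $1$-forms $\alpha_j$. It is thus algebraic, and so is the metric it induces on a finite quotient. This proves Theorem \ref{main}. Corollary \ref{null} follows, since a compact flat manifold of positive dimension is not simply connected. \qed

\section{Sasaki-Ricci solitons}

We now prove Theorem \ref{sasaki}. Its hypotheses and conclusions are unchanged by finite covers, so we assume that $M$ is simply connected and that (\ref{cone}) holds.

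\subsection{The complexified hypersurface}
Let $\varrho(z,w)$ be the complexification of $\rho^2$ near a general point of the algebraic piece of $M$. The germ $\{\varrho=1\}$ lies in an irreducible algebraic hypersurface $\Gamma\subset C\times\bar C$. Write $E_z$ and $E_w$ for $E$ and $\bar E$ acting on the two factors. Since $E_z\varrho=E_w\varrho=\varrho$, the field $\Xi=E_z-E_w$ is tangent to $\Gamma$, and both projections of $\Gamma$ are dominant. Put
$$\alpha=d_z\varrho|_\Gamma=-d_w\varrho|_\Gamma.$$
If $f$ is a local algebraic equation of $\Gamma$, then $\alpha=d_zf/E_zf$. So $\alpha$ is a rational $1$-form on $\Gamma$. It is invariant under $\Xi$, and it vanishes on the fibres of both projections.

Contract the complexification of (\ref{cone}) with $E_w$, using $\iota_{E_w}d(d_z\varrho)=d_z\varrho$. Restricting to $\Gamma$, we get
\begin{equation}\label{contact}
\alpha\wedge(d\alpha)^n=c'e^{-\theta}\,\iota_{E_w}(\sigma\wedge\bar\sigma)|_\Gamma,\qquad c'\neq0 .
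\end{equation}
The right side is not identically zero, because $E_w$ is transverse to $\Gamma$. Hence $\alpha$ is generically a contact form.

The function $\theta$ is a constant multiple of $Y^{1,0}f/E_zf$. The field $Y^{1,0}$ commutes with $E$, so it is algebraic, and $\theta$ is rational on $\Gamma$. By (\ref{contact}), $e^{\theta}$ is rational too. At a pole of $\theta$ on a smooth projective model of $\Gamma$, the function $e^\theta$ would have an essential singularity. So $\theta$ is constant, and $M$ is Sasaki-Einstein.

\subsection{A divisor at infinity}
Let $\mathbb P(T^*C(M))$ be the bundle of cotangent lines, and consider
$$\Phi:\Gamma\dashrightarrow\mathbb P(T^*C(M)),\qquad (z,w)\mapsto(z,[d_zf]).$$
The form $\alpha$ is the pull-back of the tautological form $\zeta/\zeta(E)$. As $\alpha$ is contact, $\Phi$ is dominant and generically finite.

The equation $\zeta(E)=0$ defines a prime divisor in $\mathbb P(T^*C(M))$. It dominates $C$, since $n\ge1$. On a suitable smooth projective model of $\Gamma$, choose a prime divisor $S$ which dominates it, and let $e\ge1$ be the ramification index.

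Near a general point of $C(M)$ take holomorphic coordinates $z_0,\dots,z_n$ with $E=\partial/\partial z_0$. Then
$$\alpha=dz_0+\sum_{j=1}^np_j\,dz_j,$$
and $(z,p)$ are local coordinates at general points of $\Gamma$. In these coordinates $\Xi=\partial/\partial z_0$, because $\Xi$ lifts $E$ and preserves $\alpha$. Near a general point of $S$ we have coordinates $(z,a_1,\dots,a_{n-1},t)$ in which
$$p_n=t^{-e},\qquad p_j=a_jt^{-e}\ \ (j<n),\qquad S=\{t=0\}.$$
The following are immediate.
\begin{itemize}
\item[(i)] $\sum_jp_j\,\partial/\partial p_j=-e^{-1}t\,\partial/\partial t$.
\item[(ii)] Each $\partial/\partial p_j$ is $t^e$ times a holomorphic vector field tangent to $S$.
\item[(iii)] The form $\alpha\wedge(d\alpha)^n$ has a pole of order $en+1$ along $S$.
\end{itemize}

For a nonzero homogeneous function $h$ on $C$, let $v(h)\in\mathbb Z$ be the order of $\bar h(w)$ along $S$.

\begin{lem}\label{weights}
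There is a real number $c_0$ such that $v(h)=c_0\,\mu_h$ for every nonzero homogeneous $h$.
\end{lem}

\begin{proof}
Let $h,h'$ be homogeneous, and put $u=\log\bar h(w)$ and $u'=\log\bar h'(w)$. The fields $\partial/\partial p_j$ and $\mathcal D_j=\partial/\partial z_j-p_j\,\partial/\partial z_0$ form a symplectic basis of $\ker\alpha$. The fibres of $\Gamma\to\bar C$ are Legendrian, and $u,u'$ are constant on them. Hence
$$\sum_{j=1}^n\big(u_{p_j}\mathcal D_ju'-u'_{p_j}\mathcal D_ju\big)=0 .$$
Since $u_{z_0}=\Xi u=-\mu_h$, and likewise for $u'$, this reads
$$\mu_{h'}\sum_jp_ju_{p_j}-\mu_h\sum_jp_ju'_{p_j}=\sum_j\big(u'_{p_j}u_{z_j}-u_{p_j}u'_{z_j}\big).$$
Near a general point of $S$, the function $u-v(h)\log t$ is holomorphic, and so is $u'-v(h')\log t$. By (ii), the right side is $O(t^e)$. By (i), the left side tends to $-e^{-1}(\mu_{h'}v(h)-\mu_hv(h'))$ as $t\to0$. So $\mu_{h'}v(h)=\mu_hv(h')$.
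\end{proof}

\begin{proof}[Proof of Theorem \ref{sasaki}]
We have already seen that $\theta$ is constant. Suppose that $c_0=0$. Then the homogeneous generators of the coordinate ring of $\bar C$ are units at a general point of $S$. So this point is mapped into $\bar C\setminus\{o\}$ by the second projection. By construction, it is mapped into $C\setminus\{o\}$ by the first. The right side of (\ref{contact}) is then holomorphic there, which contradicts (iii).

Hence $c_0\neq0$, and by Lemma \ref{weights} all weights lie in $c_0^{-1}\mathbb Z$. Thus $M$ is quasi-regular.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sphere}]
The components of such a map are CR functions which are eigenfunctions of $\xi$. They extend to homogeneous holomorphic functions $f_i$ on $C(M)$. Then $M$ lies in the real algebraic hypersurface $\{\sum|f_i|^2=1\}$, and Theorem \ref{sasaki} applies.
\end{proof}

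\section{Examples}

\begin{exa}\rm
Let $X$ be a projective K3 surface or a smooth quintic threefold, with any K\"ahler class. On no open set is the Ricci-flat metric a finite sum of terms $c\,\ii\,\partial\bar\partial F$ and $c\,\ii\,\partial\bar\partial\log F$, with $c$ constant and $F$ algebraic. Such a sum would have algebraic coefficients. In particular, the approximations by Fubini-Study metrics used in \cite{Do} never become exact after algebraic corrections.
\end{exa}

\begin{exa}\rm
Let $X$ be the minimal resolution of $A/\{\pm1\}$, for an abelian surface $A$. The flat metric of $A$ gives an algebraic Ricci-flat metric on the complement of the sixteen exceptional curves. The construction of Sections 2 and 3 can be carried out for it. The resulting system $\mathcal U$ has monodromy $-1$ around each exceptional curve, and Lemma \ref{ev} fails there because the metric is singular. So Theorem \ref{main} is not a birational statement.

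Compactness is also needed. The Eguchi-Hanson metric is $\ii\,\partial\bar\partial F(|z|^2)$ with $F'(s)=\sqrt{1+s^{-2}}$, so it is algebraic and not flat.
\end{exa}

\begin{exa}\label{exa3}\rm
The round sphere is CR-algebraic and Einstein. A weighted sphere with incommensurable weights is CR-algebraic and irregular. So Theorem \ref{sasaki} is not vacuous, and it fails without the soliton equation.

The theorem shows that the following are not CR-algebraic:
\begin{itemize}
\item the irregular Sasaki-Einstein manifolds $Y^{p,q}$ of \cite{GMSW};
\item the irregular toric Sasaki-Einstein manifolds of \cite{FOW};
\item the irregular or non-Einstein $G$-Sasaki Ricci solitons of \cite{LZ}.
\end{itemize}
None of them is a Sasaki submanifold of a weighted sphere.
\end{exa}

\begin{thebibliography}{GMSW}

\bibitem[AL]{AL} C. Arezzo and A. Loi, \emph{A note on K\"ahler-Einstein metrics and Bochner's coordinates}, Abh. Math. Sem. Univ. Hamburg 74 (2004).

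\bibitem[BHJ]{BHJ} P. Berglund, T. H\"ubsch and V. Jejjala, \emph{What to do with a Ricci-flat Calabi-Yau metric?}, arXiv:2605.23900.

\bibitem[Be]{Be} A. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem[BG]{BG} C. Boyer and K. Galicki, \emph{Sasakian geometry}, Oxford Univ. Press, 2008.

\bibitem[Ca]{Ca} E. Calabi, \emph{Isometric imbedding of complex manifolds}, Ann. of Math. 58 (1953).

\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).

\bibitem[Do]{Do} S. Donaldson, \emph{Some numerical results in complex differential geometry}, Pure Appl. Math. Q. 5 (2009).

\bibitem[EGZ]{EGZ} P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Singular K\"ahler-Einstein metrics}, J. Amer. Math. Soc. 22 (2009).

\bibitem[FXY]{FXY} J. Fu, Y. Xiao and S.-T. Yau, \emph{Explicit Ricci-flat metrics on Kummer K3 surfaces}, arXiv:2610.11077.

\bibitem[Fu]{Fu} T. Fujita, \emph{On K\"ahler fiber spaces over curves}, J. Math. Soc. Japan 30 (1978).

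\bibitem[FOW]{FOW} A. Futaki, H. Ono and G. Wang, \emph{Transverse K\"ahler geometry of Sasaki manifolds and toric Sasaki-Einstein manifolds}, J. Differential Geom. 83 (2009).

\bibitem[GMSW]{GMSW} J. Gauntlett, D. Martelli, J. Sparks and D. Waldram, \emph{Sasaki-Einstein metrics on $S^2\times S^3$}, Adv. Theor. Math. Phys. 8 (2004).

\bibitem[GKKP]{GKKP} D. Greb, S. Kebekus, S. Kov\'acs and T. Peternell, \emph{Differential forms on log canonical spaces}, Publ. Math. IH\'ES 114 (2011).

\bibitem[GP]{GP} H. Guenancia and M. P\u aun, \emph{Bogomolov-Gieseker inequality for log terminal K\"ahler threefolds}, arXiv:2405.10003.

\bibitem[HHL]{HHL} H. Herrmann, C.-Y. Hsiao and B. Lamel, \emph{Approximation of pseudohermitian structures via embeddings into spheres}, arXiv:2506.14033.

\bibitem[Hu]{Hu} D. Hulin, \emph{K\"ahler-Einstein metrics and projective embeddings}, J. Geom. Anal. 10 (2000).

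\bibitem[KTZ]{KTZ} S. Kachru, A. Tripathy and M. Zimet, \emph{K3 metrics}, arXiv:2006.02435.

\bibitem[KN]{KN} G. Kempf and L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. 732, Springer, 1979.

\bibitem[KV]{KV} A. Kresch and A. Vistoli, \emph{On coverings of Deligne-Mumford stacks and surjectivity of the Brauer map}, Bull. London Math. Soc. 36 (2004).

\bibitem[Le]{Lee} C.-H. Lee, \emph{Projectively induced K\"ahler-Einstein metrics on compact threefolds}, arXiv:2612.40889.

\bibitem[LT]{LT} C. Li and G. Tian, \emph{Orbifold regularity of weak K\"ahler-Einstein metrics}, Contemp. Math. 735 (2019).

\bibitem[LZ]{LZ} Y. Li and X. Zhu, \emph{$G$-Sasaki manifolds and K-energy}, arXiv:1712.07934.

\bibitem[LM]{LM} A. Loi and R. Mossa, \emph{K\"ahler immersions of K\"ahler-Ricci solitons into definite or indefinite complex space forms}, Proc. Amer. Math. Soc. 149 (2021).

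\bibitem[LP]{LP} A. Loi and G. Placini, \emph{Any Sasakian structure is approximated by embeddings into spheres}, preprint, 2022.

\bibitem[LuT]{LuT} S. Lu and B. Taji, \emph{A characterization of finite quotients of abelian varieties}, Int. Math. Res. Not. (2018).

\bibitem[Na]{Na} N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, 2004.

\bibitem[Sc]{Sc} W. Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973).

\bibitem[vC]{vC} C. van Coevering, \emph{Examples of asymptotically conical Ricci-flat K\"ahler manifolds}, Math. Z. 267 (2011).

\bibitem[We]{We} S. Webster, \emph{On the mapping problem for algebraic real hypersurfaces}, Invent. Math. 43 (1977).

\bibitem[Ya]{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978).

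\end{thebibliography}

\end{document}
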